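\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\card}[1]{|#1|}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

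\title[Dualizability and finite bases]{Dualizable congruence meet-semidistributive algebras are finitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite algebra is \emph{dualizable} if its quasivariety admits a natural duality, and \emph{finitely based} if its identities follow from finitely many of them.

We prove that a congruence meet-semidistributive variety generated by a dualizable algebra is residually finite. If the signature is finite, the variety therefore has a finite residual bound and is finitely based. More generally, in the variety generated by any dualizable algebra, a subdirectly irreducible algebra whose monolith contains a $2$-snag is finite. We also characterize the finite algebras in congruence meet-semidistributive varieties that are dualized by an alter ego of finite type.

This strengthens a theorem of Davey, Pitkethly, and Willard, which gives residual smallness. It answers, for congruence meet-semidistributive varieties, the question of Davey, Idziak, Lampe, and McNulty whether dualizable algebras are finitely based.
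\end{abstract}

\maketitle

\section{Introduction}

Let $\bM$ be a finite algebra. An \emph{alter ego} of~$\bM$ is a discrete topological structure~$\BM$ on the set $M$ whose relations, operations, and partial operations are finitary and compatible with~$\bM$. It is of \emph{finite type} if there are only finitely many of them. If $\bB$ embeds into a power of~$\bM$, then $\Hom(\bB,\bM)$ forms a closed substructure of~$\BM^B$. Each $b\in B$ determines a continuous morphism $h\mapsto h(b)$ from this structure to~$\BM$, the \emph{evaluation} at~$b$. We say that $\BM$ \emph{dualizes}~$\bM$ if, for every such~$\bB$, there are no other continuous morphisms. When this happens for some~$\BM$, the algebra~$\bM$ is \emph{dualizable}.

Davey, Idziak, Lampe, and McNulty show in \cite{DILM} that a finite graph algebra is dualizable exactly when it is finitely based. They ask whether every dualizable algebra (of finite signature) is finitely based. In congruence-distributive varieties the answer is positive by Baker's finite basis theorem \cite{Ba}, and the dualizable algebras are those with a near-unanimity term \cite{DHM}.

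A variety is \emph{congruence meet-semidistributive} if the congruence lattices of its members satisfy
\[
\alpha\wedge\beta=\alpha\wedge\gamma\ \Longrightarrow\ \alpha\wedge\beta=\alpha\wedge(\beta\vee\gamma)\,.
\]
This covers all congruence-distributive varieties and all varieties with a semilattice term. Dualities for algebras with a semilattice term are studied by Davey, Jackson, Pitkethly, and Talukder in \cite{DJPT}. Finite algebras in this larger class need not be finitely based, and the main positive result depends on the sizes of subdirectly irreducible algebras. A variety is \emph{residually small} if these sizes are bounded by a cardinal. It is \emph{residually finite} if they are all finite, and it has a \emph{finite residual bound} if they are bounded by an integer. The following statement combines \cite{KW} with \cite[Theorem~4.3]{W}.

\begin{theorem*}[Kearnes and Willard; Willard]
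A residually finite, congruence meet-semidistributive variety of finite signature has a finite residual bound and is finitely based.
\end{theorem*}

The earlier result closest to ours is proved in \cite{DPW}.

\begin{theorem*}[Davey, Pitkethly, and Willard]
If a dualizable algebra generates a congruence meet-semidistributive variety, then this variety is residually small.
\end{theorem*}

Residual smallness does not yield a finite basis. McKenzie constructs in \cite{McK} an eight-element algebra with a semilattice operation which is not finitely based, although all subdirectly irreducible algebras in its variety are countable. Bentz, Davey, Pitkethly, and Willard \cite[Section~1]{BDPW} recall the theorem above, remark that it is unclear whether dualizability is linked to finite bases at all, and restate the question of \cite{DILM}.

In this paper we replace ``residually small'' by ``residually finite'' in the theorem of Davey, Pitkethly, and Willard. The question of \cite{DILM} thus has a positive answer in congruence meet-semidistributive varieties (Theorem~\ref{T:main}). We do not decide it for arbitrary algebras. However, the main step (Theorem~\ref{T:SI}) holds for every dualizable algebra: no infinite subdirectly irreducible algebra in its variety has a $2$-snag in its monolith. Some condition on the monolith is needed, as \cite{DPW} also contains a dualizable algebra whose variety is not residually small.

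We then turn to alter egos of finite type. Gillibert \cite{G} dualizes Abelian algebras in two steps. He expresses meet-irreducible compatible relations as preimages under homomorphisms into algebras of bounded size, and he reduces these homomorphisms to operations of bounded arity. We use a general form of this scheme as a sufficient condition. In congruence meet-semidistributive varieties we show that it is also necessary (Theorem~\ref{T:char}).

\section{Basic notions}

Our references are \cite{CD} for natural dualities and \cite{HM} for finite algebras.

Throughout, $\bM$ is a finite algebra with at least two elements, $\cQ=\mathsf{ISP}(\bM)$, and $\cV=\mathsf{HSP}(\bM)$. The signature may be infinite unless we say otherwise. The variety~$\cV$ is locally finite, its free algebras belong to~$\cQ$, and $\cQ$ is closed under ultrapowers. In particular, for $\bD\in\cV$, the unary polynomials of~$\bD$ with parameters in a given finite set form a finite monoid.

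The identity congruence is denoted by~$0$. Given a congruence $\psi$ of~$\bD$ and $F\subseteq D$, we write $F[\psi]$ for the union of the $\psi$-classes that meet~$F$. If $\pi\colon\bD\to\bA$ is a surjective homomorphism, then a polynomial $p$ of~$\bD$ induces a polynomial $p^\pi$ of~$\bA$. We often use the following observation: a subalgebra of $\bD\times\bA$ containing the graph of~$\pi$ is closed under $(p,p^\pi)$, and this operation is one of its polynomials.

\begin{definition}
A congruence of $\bD\in\cQ$ is \emph{$r$-open} if it is the intersection of the kernels of at most $r$ homomorphisms $\bD\to\bM$. It is \emph{open} if it is $r$-open for some integer~$r$.
\end{definition}

An $r$-open congruence has index at most $\card M^r$. Finite intersections of open congruences are open, and so are their restrictions to subalgebras.

Let $k\ge1$. A map $\alpha\colon\Hom(\bB,\bM)\to M$ is a \emph{$k$-local evaluation} if it agrees with some evaluation on each set of at most $k$ homomorphisms. As in \cite{BDPW}, we call~$\bM$ \emph{$k$-dualizable} if, for every finite $\bB\in\cQ$, all $k$-local evaluations are evaluations. The $k$-local evaluations are the maps preserving all compatible $k$-ary relations \cite[10.5.1]{CD}. Together with the Duality Compactness Theorem of Willard and Z\'adori \cite[2.2.11]{CD}, this gives the following standard facts.

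\begin{lemma}\label{L:duality}
The following statements hold.
\begin{enumerate}
\item Assume that $\bM$ is dualizable and $\bB\in\cQ$. A continuous map $\Hom(\bB,\bM)\to M$ which is a $k$-local evaluation for every $k$ is an evaluation.
\item Some alter ego of finite type dualizes~$\bM$ if and only if $\bM$ is $k$-dualizable for some~$k$.
\end{enumerate}
\end{lemma}

\begin{definition}
A \emph{$2$-snag} of an algebra is a pair $(s_0,s_1)$ of distinct elements for which some binary polynomial $p$ satisfies
\[
p(s_1,s_1)=s_1\,,\qquad p(s_0,s_0)=p(s_0,s_1)=p(s_1,s_0)=s_0\,.
\]
\end{definition}

Recall that a \emph{Taylor operation} is an idempotent operation $t$ which, for each position~$i$, satisfies a two-variable identity $t(u_1,\dots,u_n)=t(v_1,\dots,v_n)$ in which the $u_j,v_j$ are variables and $u_i\ne v_i$.

\begin{theorem}[Hobby and McKenzie]\label{T:HM}
A locally finite congruence meet-semidistributive variety has a Taylor term, and every nonzero congruence of each of its members contains a $2$-snag.
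\end{theorem}

Indeed such a variety omits types $\mathbf 1$ and $\mathbf 2$; see \cite[Chapters~7 and~9]{HM}. For an infinite member, consider the finite subalgebra generated by two distinct related elements.

A digraph is \emph{smooth} if each vertex has an incoming and an outgoing edge. It has \emph{algebraic length one} if some closed walk has exactly one more forward edge than backward edges. The next result is from \cite{BKN}; see also \cite[Theorem~3.5]{BK}. It is not needed for Theorem~\ref{T:main}.

\begin{theorem}[Barto, Kozik, and Niven]\label{T:loop}
A finite smooth digraph of algebraic length one which is preserved by a Taylor operation has a loop.
\end{theorem}

Finally, a \emph{minimal idempotent} of a finite monoid $T$ is an idempotent $e$ in the least two-sided ideal of~$T$. Such an element always exists, and $eTe$ is then a group with identity~$e$.

\section{Neutral elements}

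This section contains the constructions of polynomials that we need. None of them involves dualizability.

\begin{definition}
Let $\bD$ be an algebra and let $U\subseteq D$. An element $a\in U$ is \emph{neutral on~$U$} if $\bD$ has a binary polynomial $m$ such that $m(a,x)=m(x,a)=x$ for all $x\in U$.
\end{definition}

\begin{lemma}\label{L:neutral}
Let $X$ be a set with a binary operation~$\cdot$, let $T$ be a finite monoid of self-maps of~$X$, and let $e$ be a minimal idempotent of~$T$. Let $a\in X$ satisfy $e(a)=a=a\cdot a$, and assume that $\lambda\colon x\mapsto a\cdot x$ and $\rho\colon x\mapsto x\cdot a$ belong to~$T$. Then there are $f,g\in T$ such that $m(x,y)=e(f(x)\cdot g(y))$ satisfies $m(a,x)=m(x,a)=x$ for all $x\in e(X)$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the inverses of $e\rho e$ and $e\lambda e$ in the group $eTe$. Both fix~$a$. Hence $m(a,x)=e\lambda e g(x)=e(x)$ and $m(x,a)=e\rho e f(x)=e(x)$.
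\end{proof}

The next lemma is a variant of the pseudo-meet construction of Hobby and McKenzie \cite[Lemma~4.15]{HM}. We include a proof because we start from an arbitrary $2$-snag.

\begin{lemma}\label{L:minimal}
Let $\bD$ be a finite algebra, let $\theta$ be a congruence of~$\bD$, and let $Z,F$ be $\theta$-classes such that $(Z,F)$ is a $2$-snag of $\bD/\theta$. Let $T$ be the monoid of unary polynomials of~$\bD$ that map $F$ into $F$ and $Z$ into~$Z$. Let $e$ be a minimal idempotent of~$T$, and set $U=e(D)$. The following statements hold.
\begin{enumerate}
\item The set $e(F)=F\cap U$ has a single element~$a$.
\item There is a binary polynomial $m$ with values in $U$ such that
\[
m(a,x)=m(x,a)=m(x,x)=x\,,\quad\text{for all $x\in U$.}
\]
\item If $\eta$ is a congruence such that $\theta\vee\eta$ identifies $F$ with $Z$, then $U\cap a/\eta\ne\set a$.
\end{enumerate}
\end{lemma}

\begin{proof}
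Call a binary polynomial a \emph{meet} if it takes its values in~$U$, is idempotent on~$U$, maps $F^2$ into~$F$, and maps $(F\cup Z)^2\setminus F^2$ into~$Z$. If $m$ is a meet and $c\in F$, then $m(c,-)$ and $m(-,c)$ belong to $T$ and have values in~$U$. As $eTe$ is a group, they permute~$U$.

Let $p$ be a polynomial of~$\bD$ witnessing the $2$-snag modulo~$\theta$. The map $d\colon x\mapsto p(x,x)$ belongs to~$T$. Let $d'$ be the inverse of $ede$ in $eTe$. Then $m_0(x,y)=d'(p(x,y))$ is a meet.

Set $N=\card D!$ and $m_1(x,y)=\rho_y^N(x)$, where $\rho_y=m_0(-,y)$. Then $m_1$ is a meet, and $m_1(x,c)=x$ for all $x\in U$ and $c\in F$. Given $c,c'\in F\cap U$, we have $m_1(c,c')=c=m_1(c,c)$. Since $m_1(c,-)$ permutes~$U$, it follows that $c=c'$. This proves~(1).

Set $m(x,y)=\lambda_x^N(y)$, where $\lambda_x=m_1(x,-)$. Let $x\in U$. As $\lambda_a$ permutes~$U$, we have $m(a,x)=x$. As $\lambda_x(a)=x=\lambda_x(x)$, we have $m(x,a)=m(x,x)=x$. This proves~(2).

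If $U\cap a/\eta=\set a$, then $e^{-1}(a)$ is a union of $\eta$-classes. By (1) it is also a union of $\theta$-classes. It contains $F$ and is disjoint from~$Z$, so (3) holds.
\end{proof}

In the presence of a Taylor term, a neutral element can be moved to a point which is alone in its class modulo a prescribed congruence.

\begin{lemma}\label{L:collapse}
Let $\bB$ be a finite algebra with a Taylor term~$t$. Let $e$ be an idempotent unary polynomial, set $U=e(B)$, and let $a\in U$ and $m$ be as in Lemma~\textup{\ref{L:minimal}(2)}. Let $\eta$ be a congruence such that $K=U\cap a/\eta$ is not $\set a$. Then there are $a'\in K\setminus\set a$ and an idempotent unary polynomial $e'$, with range $U'\subseteq U$, such that:
\begin{enumerate}
\item $(e'(x),x)\in\eta$ for all $x\in U$;
\item $U'\cap a'/\eta=\set{a'}$;
\item $a'$ is neutral on $U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the monoid of all maps $f\colon U\to U$ which are restrictions of polynomials and satisfy $(f(x),x)\in\eta$ for all $x\in U$. Its members map $K$ into~$K$. For $c\in K$, the maps $m(c,-)$ and $m(-,c)$ belong to~$P$.

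Let $\varepsilon$ be a minimal idempotent of~$P$. We claim that $C=\varepsilon(K)$ is a singleton. The group $G=\varepsilon P\varepsilon$ acts on $C$ by permutations. Suppose that $b,c\in C$ are distinct, and consider the loopless digraph
\[
\Gamma=\setm{(g(b),g(c))}{g\in G}\,.
\]
Set $\tau(x_1,\dots,x_n)=\varepsilon(e(t(x_1,\dots,x_n)))$. This is a Taylor operation on~$C$. For $g_1,\dots,g_n\in G$, the map $x\mapsto\tau(g_1(x),\dots,g_n(x))$ belongs to~$P$, because $t$ is idempotent. It is unchanged by composition with $\varepsilon$ on either side, so it belongs to~$G$. Thus $\tau$ preserves both $\Gamma$ and the orbit $O$ of~$b$.

Set $d=\varepsilon(m(b,c))$. The elements $x\mapsto\varepsilon(m(b,\varepsilon(x)))$ and $x\mapsto\varepsilon(m(\varepsilon(x),c))$ of~$G$ send $(b,c)$ to $(b,d)$ and to $(d,c)$, respectively. Hence $c,d\in O$, and $\Gamma$ contains $(b,d)$, $(d,c)$, and $(b,c)$. So $\Gamma$ is a digraph on $O$ of algebraic length one. It is smooth, since $G$ preserves $\Gamma$ and is transitive on~$O$. This contradicts Theorem~\ref{T:loop} and proves the claim.

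If $\varepsilon(K)=\set a$, pick $u\in K\setminus\set a$ and replace $\varepsilon$ by the idempotent power of $x\mapsto m(u,\varepsilon(x))$. This is again a minimal idempotent of~$P$, and it maps $K$ onto $\set u$. We may therefore assume that $\varepsilon(K)=\set{a'}$ with $a'\ne a$. Then $e'=\varepsilon\circ e$ satisfies (1) and~(2). Statement (3) follows from Lemma~\ref{L:neutral}, applied to $U$, $m$, $P$, $\varepsilon$, and~$a'$.
\end{proof}

\section{Separation by open congruences}

All our uses of dualizability in this section go through the following lemma. Its proof is a ghost element argument (cf.\ \cite{DHM} and \cite[Section~10.5]{CD}). The neutral element makes the ghost both well defined and continuous, so that no bound on the sizes of congruence classes is required.

\begin{lemma}\label{L:ghost}
Let $\bD\in\cQ$, let $\pi$ be a homomorphism from $\bD$ onto a subalgebra $\bA$ of~$\bM$, and let $\bR$ be a subalgebra of $\bD\times\bA$ containing the graph of~$\pi$. Let $a$ be neutral on $U\subseteq D$, and let $q\in\pi(U)$ be such that $(a,q)\notin R$. If $\bM$ is dualizable, then there is an open congruence $\psi$ of~$\bD$ such that
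\[
(u,q)\notin R\,,\quad\text{for all $u\in U\cap a/\psi$.}
\]
If $\bM$ is $k$-dualizable and $\bD$ is finite, then $\psi$ can be chosen $(k+1)$-open.
\end{lemma}

\begin{proof}
Suppose that no open (resp., $(k+1)$-open) congruence has this property. Note that $\bR\in\cQ$. Given $h\in\Hom(\bR,\bM)$, the map $\hat h\colon x\mapsto h(x,\pi(x))$ is a homomorphism $\bD\to\bM$. Call $u\in U$ a \emph{witness} for $h$ if
\[
(u,q)\in R\,,\qquad\pi(u)=\pi(a)\,,\qquad\hat h(u)=\hat h(a)\,.
\]
By our assumption, any finitely many (resp., at most $k$) homomorphisms have a common witness.

Let $m$ be a polynomial showing that $a$ is neutral on~$U$, and denote by $*$ the polynomial $(m,m^\pi)$ of~$\bR$. As $q\in\pi(U)$, we have $m^\pi(\pi(a),q)=m^\pi(q,\pi(a))=q$. If $u$ and $v$ are witnesses for~$h$, then
\begin{align*}
h(u,q)&=h\big((u,q)*(a,\pi(a))\big)\,,&&\text{as $a$ is neutral,}\\
&=h\big((u,q)*(v,\pi(v))\big)\,,&&\text{as $\hat h(v)=\hat h(a)$,}\\
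&=h\big(m(u,v),q\big)\,,&&\text{as $\pi(v)=\pi(a)$,}\\
&=h\big((u,\pi(u))*(v,q)\big)\,,&&\text{as $\pi(u)=\pi(a)$,}\\
&=h\big((a,\pi(a))*(v,q)\big)\,,&&\text{as $\hat h(u)=\hat h(a)$,}\\
&=h(v,q)\,,&&\text{as $a$ is neutral.}
\end{align*}
We can thus define $\alpha\colon\Hom(\bR,\bM)\to M$ by $\alpha(h)=h(u,q)$, where $u$ is any witness for~$h$.

The homomorphisms having a given witness $u$ form an open set, on which $\alpha$ is the evaluation at $(u,q)$. These sets cover $\Hom(\bR,\bM)$, so $\alpha$ is continuous. Common witnesses show that $\alpha$ agrees with an evaluation on every finite set (resp., is a $k$-local evaluation). By Lemma~\ref{L:duality}(1) (resp., by $k$-dualizability), $\alpha$ is the evaluation at some $(b,p)\in R$.

Taking for $h$ the second projection, we get $p=q$. Given $g\colon\bD\to\bM$, take $h(x,y)=g(x)$. Then $\hat h=g$, so $g(b)=\alpha(h)=g(a)$. As $\bD\in\cQ$, it follows that $b=a$. Hence $(a,q)\in R$, a contradiction.
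\end{proof}

The congruence in Lemma~\ref{L:ghost} depends on the point~$a$. We now obtain one congruence for countably many points, by forming their product in an ultrapower.

\begin{lemma}\label{L:uniform}
Assume that $\bM$ is dualizable, and let $\bD$, $\pi$, $\bA$, $\bR$ be as in Lemma~\textup{\ref{L:ghost}}. Let $\cdot$ be a binary polynomial of~$\bD$ satisfying
\begin{equation}\label{E:idem}
(x\cdot y)\cdot(x\cdot y)=x\cdot y\,,
\end{equation}
and use the same symbol for the induced polynomial of~$\bA$. Let $F\subseteq D$ be countable, nonempty, and closed under~$\cdot$. Let $Y\subseteq A$ be closed under multiplication on either side by elements of $\pi(F)$. If $R$ is disjoint from $F\times Y$, then $R$ is disjoint from $F[\psi]\times Y$ for some open congruence~$\psi$.
\end{lemma}

\begin{proof}
Let $\bD'$ be the ultrapower of~$\bD$ by a nonprincipal ultrafilter on the positive integers. We regard $\bD$ as a subalgebra of~$\bD'$, and we extend $\cdot$ to a polynomial of~$\bD'$, using the same parameters. Since $A$ is finite, the ultrapowers of $\pi$ and $\bR$ give a surjective homomorphism $\pi'\colon\bD'\to\bA$ extending~$\pi$, and a subalgebra $\bR'$ of $\bD'\times\bA$ containing $R$ and the graph of~$\pi'$.

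Write $F=\set{c_1,c_2,\dots}$. Let $b_i\in D'$ be represented by a sequence whose $n$-th term, for $n\ge i$, is
\[
c_i\cdot(c_{i+1}\cdot(\cdots(c_n\cdot c_n)\cdots))\,.
\]
These terms belong to~$F$. Hence $\pi'(b_i)\in\pi(F)$, and $R'$ is disjoint from $\set{b_i}\times Y$. Moreover $b_i=c_i\cdot b_{i+1}$. Set $a=b_1$. By \eqref{E:idem} we have $a\cdot a=a$.

The maps $x\mapsto a\cdot x$ and $x\mapsto x\cdot a$ generate a finite monoid of polynomials of~$\bD'$. Let $e$ be a minimal idempotent of this monoid. Then $e(a)=a$ and $e^{\pi'}(Y)\subseteq Y$. By Lemma~\ref{L:neutral}, the element $a$ is neutral on $U=e(D')$. Apply Lemma~\ref{L:ghost} to each $q\in Y\cap\pi'(U)$, and let $\psi'$ be the intersection of the resulting open congruences. Then
\begin{equation}\label{E:sep}
R'\cap(a/\psi'\times Y)=\varnothing\,.
\end{equation}
Indeed, a pair $(x,q)$ in this intersection would give $(e(x),e^{\pi'}(q))\in R'$, with $e(x)\in U\cap a/\psi'$ and $e^{\pi'}(q)\in Y\cap\pi'(U)$.

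Let $\psi$ be the restriction of $\psi'$ to~$\bD$. Suppose that $(u,q)\in R$, with $q\in Y$ and $(u,c_i)\in\psi$. The polynomial
\[
f(x)=c_1\cdot(c_2\cdot(\cdots(c_{i-1}\cdot(x\cdot b_{i+1}))\cdots))
\]
of $\bD'$ satisfies $f(c_i)=a$ and $f^{\pi'}(Y)\subseteq Y$. So the pair $(f(u),f^{\pi'}(q))$ contradicts~\eqref{E:sep}.
\end{proof}

The next lemma provides the homomorphism $\pi$ and the set~$Y$.

\begin{lemma}\label{L:pi}
Let $\bD$ be the $\cV$-free algebra on a set~$X$, let $\theta$ be a congruence of~$\bD$, let $(Z,F)$ be a $2$-snag of $\bD/\theta$, and let $z\in X\cap Z$. Let $T$ be the monoid of unary polynomials of~$\bD$ that map $F$ into $F$ and $Z$ into~$Z$. Then there is a homomorphism $\pi\colon\bD\to\bM$ such that
\[
\pi(f(z))\ne\pi(c)\,,\quad\text{for all $f\in T$ and all $c\in F$.}
\]
\end{lemma}

\begin{proof}
Each of these conditions defines a closed subset of the compact space $\Hom(\bD,\bM)$. It therefore suffices to satisfy finitely many of them. Choose a finite set $X_0\subseteq X$ containing~$z$ so that the subalgebra $\bE$ generated by $X_0$ meets $F$ and contains the elements $c$ concerned, the parameters of the polynomials $f$ concerned, and the parameters of a polynomial witnessing the $2$-snag. Apply Lemma~\ref{L:minimal} to the finite algebra $\bE$ and the $2$-snag $(Z\cap E,F\cap E)$. Denote the resulting objects by $T_0$, $e$, and~$a$. As $e(z)\in Z$, we have $e(z)\ne a$, so some $\pi_0\colon\bE\to\bM$ separates $e(z)$ from~$a$.

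Let $\sigma\colon\bD\to\bE$ be a homomorphism which sends $z$ to $e(z)$ and fixes the other elements of~$X_0$. Then $(\sigma(x),x)\in\theta$ for all $x\in E$. Set $\pi=\pi_0\circ\sigma$.

Consider one of our conditions, with $f(x)=t(x,\vec d\,)$ for a term $t$ and a tuple $\vec d$ in~$E$. The polynomial $f'(x)=t(x,\sigma(\vec d\,))$ of~$\bE$ agrees with $f$ modulo~$\theta$, so $f'\in T_0$. Let $g$ be the inverse of $ef'e$ in $eT_0e$. Then
\[
g(\sigma(f(z)))=gf'e(z)=e(z)\,,\qquad g(\sigma(c))=a\,.
\]
Since $\ker\pi_0$ is preserved by $g$ and does not contain $(e(z),a)$, we conclude that $\pi(f(z))\ne\pi(c)$.
\end{proof}

It remains to choose the relation~$R$. For a maximal choice, a congruence which separates $R$ from $F\times Y$ must saturate the whole of~$R$.

\begin{lemma}\label{L:maximal}
Let $\pi\colon\bD\to\bA$ be a surjective homomorphism, let $\theta$ be a congruence of~$\bD$, and let $F$ be a $\theta$-class. Let $Y\subseteq A$ be disjoint from $\pi(F)$, and let $z\in\pi^{-1}(Y)$. Then there is a subalgebra $\bR$ of $\bD\times\bA$ such that:
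\begin{enumerate}
\item $R$ contains the graph of $\pi$ and is disjoint from $F\times Y$;
\item if $\psi$ is a congruence of~$\bD$ and $R$ is disjoint from $F[\psi]\times Y$, then $z\notin F[\theta\vee\psi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the subalgebras of $\bD\times\bA$ which satisfy (1) and are unions of classes of the congruence $\theta\times0$. One of them is $\setm{(x,\pi(y))}{(x,y)\in\theta}$. By Zorn's lemma there is a maximal one,~$\bR$.

Let $\psi$ be as in~(2). Let $(u,p)\in R$ and $(x,u)\in\psi$, and suppose that $(x,p)\notin R$. By maximality, the $(\theta\times0)$-saturation of the subalgebra generated by $R\cup\set{(x,p)}$ meets $F\times Y$. As $F$ is a $\theta$-class, this subalgebra itself meets $F\times Y$. So there are a term $t$ and a tuple $\vec r$ in $R$ such that $t((x,p),\vec r\,)\in F\times Y$. But then $t((u,p),\vec r\,)$ belongs to both $R$ and $F[\psi]\times Y$, a contradiction.

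Hence $\setm{x\in D}{(x,\pi(z))\in R}$ is a union of $\psi$-classes, as well as a union of $\theta$-classes. It contains $z$ and is disjoint from~$F$.
\end{proof}

\begin{theorem}\label{T:SI}
Let $\bS\in\cV$ be a subdirectly irreducible algebra whose monolith contains a $2$-snag.
\begin{enumerate}
\item If $\bM$ is dualizable, then $\bS$ is finite.
\item If $\bM$ is $k$-dualizable and $\bS=\bD/\theta$ with $\bD\in\cQ$ finite, then $\theta$ contains a $(k+1)$-open congruence.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(s_0,s_1)$ be the $2$-snag.

(1) We may assume that $\bS$ is countable. Indeed, if $\bS$ is infinite, then by local finiteness it has a countably infinite subalgebra $\bS_0$ which contains $s_0$, $s_1$, the parameters witnessing the $2$-snag, and, for all distinct $x,y\in S_0$, finitely many parameters witnessing that $(s_0,s_1)$ lies in the congruence generated by $(x,y)$. This subalgebra satisfies the same hypothesis as~$\bS$.

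Let $\bD$ be the $\cV$-free algebra on the set~$S$. It is countable. Let $\theta$ be the kernel of the canonical map $\bD\to\bS$, let $Z$ and $F$ be the preimages of $s_0$ and~$s_1$, and let $z\in Z$ be the free generator corresponding to~$s_0$. Take $T$ and $\pi$ from Lemma~\ref{L:pi}, and set
\[
\bA=\pi(\bD)\,,\qquad Y=\setm{\pi(f(z))}{f\in T}\,.
\]
Then $\pi(z)\in Y$ and $Y\cap\pi(F)=\varnothing$. Let $\bR$ be given by Lemma~\ref{L:maximal}.

Let $p$ be a polynomial of~$\bD$ witnessing the $2$-snag modulo~$\theta$. Set $d(x)=p(x,x)$, choose $N\ge1$ with $d^{2N}=d^N$, and define
\[
x\cdot y=d^{2N-1}(p(x,y))\,.
\]
As $x\cdot x=d^N(x)$ and $d^Nd^{2N-1}=d^{2N-1}$, the identity \eqref{E:idem} holds. For $c\in F$, both multiplications by $c$ belong to~$T$. Hence $F$ and $Y$ satisfy the hypotheses of Lemma~\ref{L:uniform}, and $R$ is disjoint from $F[\psi]\times Y$ for some open congruence~$\psi$. By Lemma~\ref{L:maximal}(2), the congruence $(\theta\vee\psi)/\theta$ of~$\bS$ does not contain the monolith. Therefore $\psi\subseteq\theta$, and $\bS$ is finite.

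(2) Apply Lemma~\ref{L:minimal} to $(Z,F)=(s_0,s_1)$, and pick $z\in Z\cap U$. Let $\pi$ be a homomorphism from $\bD$ onto a subalgebra $\bA$ of~$\bM$ with $\pi(z)\ne\pi(a)$. Set $q=\pi(z)$. Then $e^\pi(q)=q$, whereas $e^\pi$ maps $\pi(F)$ to $\pi(a)$. Hence $q\notin\pi(F)$.

Let $\bR$ be given by Lemma~\ref{L:maximal} for $Y=\set q$, and let $\psi$ be the $(k+1)$-open congruence given by Lemma~\ref{L:ghost}. If $(u,q)\in R$ with $u\in F[\psi]$, then $(e(u),q)\in R$ and $e(u)\in U\cap a/\psi$, which is impossible. As before, Lemma~\ref{L:maximal}(2) yields $\psi\subseteq\theta$.
\end{proof}

\section{Factoring homomorphisms}

In this section we assume that $\cV$ is congruence meet-semidistributive and that $\bM$ is $k$-dualizable. We set
\[
s=\card M^{(k+1)\card M}\,,\quad r=(k+1)s\,,\quad c=r\card M\,,\quad \ell_0=\card M\,(2ck+\card M)\,.
\]

In a finite algebra, a congruence of index at most $n$ is an intersection of fewer than $n$ meet-irreducible congruences. So Theorems~\ref{T:HM} and~\ref{T:SI}(2) have the following consequence.

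\begin{corollary}\label{C:open}
Let $\bD\in\cQ$ be finite. Every congruence of~$\bD$ of index at most $s$ contains an $r$-open congruence.
\end{corollary}

Near a neutral element which is alone in its $\eta$-class, every homomorphism is controlled by a bounded number of homomorphisms that collapse~$\eta$.

\begin{lemma}\label{L:control}
Let $\bB\in\cQ$ be finite, and let $\eta$ be a congruence such that $\bB/\eta\in\cQ$ and $\eta\cap\ker\pi=0$ for some $\pi\colon\bB\to\bM$. Let $e$ be an idempotent unary polynomial, and let $a$ be neutral on $U=e(B)$, with $U\cap a/\eta=\set a$. Then for each $g\colon\bB\to\bM$ there is an $r$-open congruence $\sigma\supseteq\eta$ such that $g$ is constant on $U\cap a/\sigma$.
\end{lemma}

\begin{proof}
Set $R=\setm{(x,\pi(y))}{(x,y)\in\eta}$. Let $q\in\pi(U)\setminus\set{\pi(a)}$. If $(a,y)\in\eta$ and $\pi(y)=q$, then $e(y)=a$, so $q=e^\pi(q)=\pi(a)$, which is false. Hence $(a,q)\notin R$, and Lemma~\ref{L:ghost} gives a $(k+1)$-open congruence~$\psi_q$. Let $\psi$ be the intersection of $\ker g$, $\ker\pi$, and all the~$\psi_q$. Its index is at most~$s$.

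Set $O=U\cap a/\psi$. Let $v\in O$ and $v'\in U$ be $\eta$-related. Then $(v,\pi(v'))\in R$, so the choice of the $\psi_q$ forces $\pi(v')=\pi(a)=\pi(v)$. Thus $v'=v$. It follows that $e^{-1}(O)$ is a union of $\eta$-classes. It is also a union of $\psi$-classes, hence
\[
U\cap a/(\psi\vee\eta)=O\,.
\]
By Corollary~\ref{C:open}, applied to $\bB/\eta$, there is an $r$-open congruence $\sigma$ with $\eta\subseteq\sigma\subseteq\psi\vee\eta$. As $g$ is constant on~$O$, the result follows.
\end{proof}

\begin{definition}
A set $H\subseteq\Hom(\bB,\bM)$ is \emph{$\ell$-closed} if it contains every homomorphism $h\colon\bB\to\bM$ such that $\ker h\supseteq\ker h_1\cap\dots\cap\ker h_n$ for some $h_1,\dots,h_n\in H$ with $0\le n\le\ell$.
\end{definition}

Equivalently, $H$ is closed under all partial operations of arity at most $\ell$ which are compatible with~$\bM$.

\begin{theorem}\label{T:factor}
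Let $\bB\in\cQ$ be finite. If $H\subseteq\Hom(\bB,\bM)$ is $\ell_0$-closed and separates the points of~$B$, then $H=\Hom(\bB,\bM)$.
\end{theorem}

\begin{proof}
Take a counterexample with $\card B$ minimal, and let $h\in\Hom(\bB,\bM)\setminus H$. Let $L$ be the set of all intersections of kernels of members of~$H$, including the total congruence. Let $\eta_1,\dots,\eta_n$ be the minimal nonzero members of~$L$. Then $\bB/\eta_i\in\cQ$, and $\eta_i\cap\eta_j=0$ for $i\ne j$. For $y\in H$, either $\eta_i\subseteq\ker y$ or $\eta_i\cap\ker y=0$. We start with three observations.

(i) \emph{Every homomorphism $\bB\to\bM$ whose kernel contains some $\eta_i$ belongs to~$H$.} The members of $H$ that collapse $\eta_i$ induce an $\ell_0$-closed separating set on $\bB/\eta_i$. So this follows from the minimality of $\card B$.

(ii) \emph{For $y\in H$, there are fewer than $\card M$ indices $i$ with $\eta_i\not\subseteq\ker y$.} For such an index, meet-semidistributivity gives
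\[
\eta_i\wedge\Big(\ker y\vee\bigvee_{j\ne i}\eta_j\Big)=0\,.
\]
Joining these congruences $\eta_i$ to $\ker y$, one at a time, thus produces a strictly increasing chain. The index of $\ker y$ is at most $\card M$.

(iii) \emph{We have $n>\ell_0$.} For each $i$ choose $y_i\in H$ with $\eta_i\cap\ker y_i=0$. The intersection of the kernels of the $y_i$ lies in $L$ and contains no~$\eta_i$, so it is~$0$. If $n\le\ell_0$, this would give $h\in H$.

By (i), the congruence $\ker h$ contains no~$\eta_i$. It is an intersection of fewer than $\card M$ meet-irreducible congruences. By (iii), for one of them, say~$\theta$, the set $I=\setm{i}{\eta_i\not\subseteq\theta}$ satisfies
\begin{equation}\label{E:large}
\card I>2ck+\card M\,.
\end{equation}
The monolith of $\bB/\theta$ contains a $2$-snag. Let $U$, $a$, and $m$ be given by Lemma~\ref{L:minimal} for this $2$-snag. For $i\in I$, Lemma~\ref{L:minimal}(3) gives $U\cap a/\eta_i\ne\set a$. So Lemma~\ref{L:collapse} applies to~$\eta_i$. Denote the resulting objects by $a_i$, $e_i$, and~$U_i$. In particular, $a_i\in U\setminus\set a$ and $(a_i,a)\in\eta_i$.

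Let $i,j\in I$ be distinct, and set $v=m(a_i,a_j)\in U$. We claim that
\begin{equation}\label{E:v}
(v,a_i)\in\eta_j\,,\qquad(v,a_j)\in\eta_i\,,\qquad v\in U_i\cap U_j\,.
\end{equation}
The first two statements hold because $m(a_i,a)=a_i$ and $m(a,a_j)=a_j$. Since $e_i(a_i)=a_i$, the first one gives $(e_i(v),v)\in\eta_j$. Also $(e_i(v),v)\in\eta_i$, by Lemma~\ref{L:collapse}(1). Hence $e_i(v)=v$. By symmetry $e_j(v)=v$.

Let $g\colon\bB\to\bM$ be any homomorphism. For $i\in I$, Lemma~\ref{L:control}, with $\pi=y_i$, gives an $r$-open congruence $\sigma_i\supseteq\eta_i$ such that $g$ is constant on $U_i\cap a_i/\sigma_i$. By (i), the homomorphisms defining $\sigma_i$ belong to~$H$. By (ii), there are at most $c$ indices $j$ with $\eta_j\not\subseteq\sigma_i$. If $i\ne j$, $\eta_j\subseteq\sigma_i$, and $\eta_i\subseteq\sigma_j$, then \eqref{E:v} gives
\[
g(a_i)=g(m(a_i,a_j))=g(a_j)\,.
\]
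So at most $2c\card I$ pairs $(i,j)\in I^2$ satisfy $g(a_i)\ne g(a_j)$. By averaging over~$i$, we can choose $\alpha(g)\in M$ such that
\begin{equation}\label{E:alpha}
g(a_j)=\alpha(g)\,,\quad\text{for all but at most $2c$ indices $j\in I$.}
\end{equation}

By \eqref{E:large} and \eqref{E:alpha}, the map $\alpha$ is a $k$-local evaluation. It is therefore the evaluation at some $b\in B$. Given $y\in H$, it follows from (ii), \eqref{E:large}, and \eqref{E:alpha} that $y(b)=y(a_j)=y(a)$ for some $j\in I$. As $H$ separates points, $b=a$. Hence $h(a)=\alpha(h)=h(a_j)$ for some $j\in I$. Then $a_j\in U\cap a/\theta=\set a$, a contradiction.
\end{proof}

\section{Main results}

We drop the assumptions of the previous section, and first derive the finite basis theorem.

\begin{theorem}\label{T:main}
Let $\bM$ be a dualizable finite algebra, and let $\cW$ be a congruence meet-semidistributive subvariety of $\mathsf{HSP}(\bM)$. The following statements hold.
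\begin{enumerate}
\item The variety $\cW$ is residually finite.
\item If the signature is finite, then $\cW$ has a finite residual bound and is finitely based.
\item If $\bM$ is $k$-dualizable, then each subdirectly irreducible member of~$\cW$ has at most $\card M^{k+1}$ elements.
\end{enumerate}
In particular, every dualizable algebra of finite signature which generates a congruence meet-semidistributive variety is finitely based.
\end{theorem}

\begin{proof}
Let $\bS\in\cW$ be subdirectly irreducible. By Theorem~\ref{T:HM} its monolith contains a $2$-snag, so $\bS$ is finite by Theorem~\ref{T:SI}(1). This proves~(1). Statement (2) follows by the theorems of Kearnes and Willard \cite{KW} and of Willard \cite{W} quoted in the introduction. For~(3), write $\bS$ as a quotient of a finite $\cV$-free algebra and apply Theorem~\ref{T:SI}(2).
\end{proof}

A finite algebra is \emph{inherently nondualizable} if it embeds into no dualizable algebra.

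\begin{corollary}
Let $\bA$ be a finite algebra generating a congruence meet-semidistributive variety. Assume that this variety is not residually finite, or that $\bA$ has finite signature and is not finitely based. Then $\bA$ belongs to no variety generated by a dualizable algebra. In particular, $\bA$ is inherently nondualizable.
\end{corollary}

\begin{remark}
The converse of Theorem~\ref{T:main} fails. The two-element algebra with the operation $x\wedge(y\vee z)$ generates a congruence-distributive variety, which is finitely based and has a finite residual bound. It has no near-unanimity term, so it is not dualizable \cite{DHM}.
\end{remark}

For alter egos of finite type we obtain a necessary and sufficient condition.

\begin{theorem}\label{T:char}
Let $\bM$ be a finite algebra generating a congruence meet-semidistributive variety. Then $\bM$ is dualized by an alter ego of finite type if and only if there is an integer $\ell\ge1$ with the following two properties.
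\begin{enumerate}
\item For every finite $\bC\in\mathsf{ISP}(\bM)$ and every proper subalgebra $\bB$ of~$\bC$, there is a homomorphism $f\colon\bC\to\bM^\ell$ such that $f(B)\ne f(C)$.
\item For every subalgebra $\bB$ of a finite power of~$\bM$, every homomorphism $\bB\to\bM$ is obtained from the coordinate projections by repeatedly applying compatible partial operations of arity at most~$\ell$.
\end{enumerate}
In this case the compatible relations of arity $\ell+1$ dualize~$\bM$.
\end{theorem}

\begin{proof}
Assume that $\bM$ is $k$-dualizable, and set $\ell=\ell_0$. Note that $\ell\ge\max(k,2)$. Property (2) follows from Theorem~\ref{T:factor}.

To prove~(1), let $\bB$ be a subalgebra of~$\bC$ such that $f(B)=f(C)$ for all $f\colon\bC\to\bM^\ell$. Two homomorphisms $\bC\to\bM$ which agree on $B$ are then equal. Moreover, a partial operation of arity at most $\ell$ can be applied to a tuple of homomorphisms $\bC\to\bM$ as soon as it can be applied to their restrictions to~$B$. So these restrictions form an $\ell$-closed separating set. By Theorem~\ref{T:factor}, every $h\colon\bB\to\bM$ has a unique extension $\tilde h\colon\bC\to\bM$. Let $x\in C$. The map $h\mapsto\tilde h(x)$ is a $k$-local evaluation, hence it is the evaluation at some $b\in B$. Then all homomorphisms $\bC\to\bM$ agree at $x$ and~$b$, so $x=b$. Therefore $B=C$.

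Conversely, assume (1) and~(2). Let $\bB\in\cQ$ be finite, set $X=\Hom(\bB,\bM)$, and let $\alpha\colon X\to M$ be an $(\ell+1)$-local evaluation. Identify $\bB$ with the algebra of evaluations in~$\bM^X$, and let $\bC$ be the subalgebra generated by $B\cup\set\alpha$. On any $\ell+1$ coordinates, each element of $C$ agrees with an element of~$B$.

We claim that the set of projections $\rho_h\colon\bC\to\bM$, for $h\in X$, is $\ell$-closed. Let $f\colon\bC\to\bM$ satisfy $\ker f\supseteq\ker\rho_{h_1}\cap\dots\cap\ker\rho_{h_n}$ with $n\le\ell$, and let $h$ be the restriction of $f$ to~$B$. Given $x\in C$, choose $b\in B$ agreeing with $x$ at $h_1,\dots,h_n,h$. Then
\[
f(x)=f(b)=h(b)=\rho_h(b)=\rho_h(x)\,.
\]
So $f=\rho_h$, which proves the claim.

By~(2), every homomorphism $\bC\to\bM$ is therefore a projection. Hence $f(B)=f(C)$ for all $f\colon\bC\to\bM^\ell$, and (1) gives $B=C$. Thus $\alpha$ is an evaluation, and $\bM$ is $(\ell+1)$-dualizable. By the Duality Compactness Theorem, the compatible relations of arity $\ell+1$ dualize~$\bM$.
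\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba}
K.\,A. Baker, \emph{Finite equational bases for finite algebras in a congruence-distributive equational class}, Adv. Math. \textbf{24} (1977), 207--243.

\bibitem{BK}
L. Barto and M. Kozik, \emph{Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem}, Log. Methods Comput. Sci. \textbf{8} (2012), no.~1, paper~7.

\bibitem{BKN}
L. Barto, M. Kozik, and T. Niven, \emph{The CSP dichotomy holds for digraphs with no sources and no sinks}, SIAM J. Comput. \textbf{38} (2009), 1782--1802.

\bibitem{BDPW}
W. Bentz, B.\,A. Davey, J.\,G. Pitkethly, and R. Willard, \emph{Dualizability of automatic algebras}, J. Pure Appl. Algebra \textbf{218} (2014), 1324--1345.

\bibitem{CD}
D.\,M. Clark and B.\,A. Davey, \emph{Natural Dualities for the Working Algebraist}, Cambridge Studies in Advanced Mathematics 57, Cambridge University Press, 1998.

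\bibitem{DHM}
B.\,A. Davey, L. Heindorf, and R. McKenzie, \emph{Near unanimity: an obstacle to general duality theory}, Algebra Universalis \textbf{33} (1995), 428--439.

\bibitem{DILM}
B.\,A. Davey, P.\,M. Idziak, W.\,A. Lampe, and G.\,F. McNulty, \emph{Dualizability and graph algebras}, Discrete Math. \textbf{214} (2000), 145--172.

\bibitem{DJPT}
B.\,A. Davey, M. Jackson, J.\,G. Pitkethly, and M.\,R. Talukder, \emph{Natural dualities for semilattice-based algebras}, Algebra Universalis \textbf{57} (2007), 463--490.

\bibitem{DPW}
B.\,A. Davey, J.\,G. Pitkethly, and R. Willard, \emph{Dualisability versus residual character: a theorem and a counterexample}, J. Pure Appl. Algebra \textbf{210} (2007), 423--435.

\bibitem{G}
P. Gillibert, \emph{Finite Abelian algebras are dualizable}, arXiv:1503.02651 (2015).

\bibitem{HM}
D. Hobby and R. McKenzie, \emph{The Structure of Finite Algebras}, Contemporary Mathematics 76, American Mathematical Society, 1988.

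\bibitem{KW}
K.\,A. Kearnes and R. Willard, \emph{Residually finite, congruence meet-semidistributive varieties of finite type have a finite residual bound}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2841--2850.

\bibitem{McK}
R. McKenzie, \emph{The residual bounds of finite algebras}, Internat. J. Algebra Comput. \textbf{6} (1996), 1--28.

\bibitem{W}
R. Willard, \emph{A finite basis theorem for residually finite, congruence meet-semidistributive varieties}, J. Symbolic Logic \textbf{65} (2000), 187--200.

\end{thebibliography}

\end{document}
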